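\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\EE{\mathbb E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stuck Walks at Criticality: an Invariance Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-interacting walks of Erschler, T\'oth and Werner can get stuck in a finite interval exactly when their parameter $\alpha$ exceeds $1/3$. At the critical value, both $n^{2/5}$ and $n^{1/2}$ have been suggested as the order of the displacement. We settle this question in the stationary regime. For every strength of the interaction, and for almost every initial local time profile drawn from the stationary law, the diffusively rescaled critical walk converges to a Brownian motion. Its variance is strictly larger than that of simple random walk.
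\end{abstract}

\section{Introduction and main result}
\label{s:intro}

Consider a walker $(X_n,n\ge0)$ that moves on $\Z$ by nearest neighbour steps, with $X_0=0$. We give the label $e$ to the edge between $e-1$ and $e$, so that the two edges at a site $x$ are $x$ and $x+1$. The local time $\ell(n,e)$ is an initial value $\ell(0,e)$ plus the number of crossings of $e$ during the first $n$ steps. Given a real $\alpha$ and $\beta>0$, put
$$
\Delta_n=-\alpha\ell(n,X_n-1)+\ell(n,X_n)-\ell(n,X_n+1)+\alpha\ell(n,X_n+2).
$$
The walk of Erschler, T\'oth and Werner \cite{ETW} is defined by
\begin{equation}
\label{law}
\mathbf P(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\frac{e^{\pm\beta\Delta_n}}{e^{\beta\Delta_n}+e^{-\beta\Delta_n}} .
\end{equation}

For $\alpha=0$ this is the ``true'' self-avoiding walk with bond repulsion. It moves on the scale $n^{2/3}$ and converges to the true self-repelling motion \cite{T95,TW,KP}. The same behaviour was predicted in \cite{ETW,ETW2} for $-1\le\alpha<1/3$. For $\alpha>1/3$ the picture is entirely different. It is shown in \cite{ETW}, for zero initial local times and outside a discrete set of values of $\alpha$, that with positive probability the walk is trapped in a finite interval, whose length diverges as $\alpha\downarrow1/3$. Kious \cite{K} proved that trapping then occurs almost surely. For $\alpha\le1/3$ there is no trapping \cite{ETW}.

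This paper is about the critical point $\alpha=1/3$. There $\Delta_n$ is a discrete third derivative of the local time, and the model is called the \emph{third derivative walk} in \cite[Sections 2.4--2.5]{ETW2}. It is observed in that paper that the second differences of the local time, seen from the walker, have a stationary law of discrete Gaussian type. A stationary profile thus varies by $R^{3/2}$ over a distance $R$, which suggests that $X_n$ is of order $n^{2/5}$; this exponent also appears in \cite{K}. On the other hand, the authors of \cite{ETW2} point out that a diffusive lower bound holds in the stationary regime, and they guess that the walk is diffusive. To our knowledge, no matching upper bound and no limit theorem has been available.

To describe the stationary regime, let $\kappa=2\beta/3$ and
\begin{equation}
\label{defz}
z_e(n)=\tfrac12\Big(\ell(n,e-1)-2\ell(n,e)+\ell(n,e+1)+1_{\{e\in\{X_n,X_n+1\}\}}\Big).
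\end{equation}
When $\alpha=1/3$, the law of the walk depends on the initial profile only through $z(0)$. Let $\nu$ be the probability measure on $\Z$ with $\nu(i)$ proportional to $e^{-\kappa i^2}$, let $v$ be its variance, and let $\mu=\nu^{\otimes\Z}$. Let $\pi$ be the law obtained from $\mu$ by adding $1$ to the coordinate $0$ or to the coordinate $1$, according to a fair coin. The measures $\mu$ and $\pi$ are equivalent, and we will check that $\pi$ is stationary for the configuration $z(n)$ seen from $X_n$.

\begin{theorem}
\label{thm:main}
Let $\alpha=1/3$ and $\beta>0$. There are constants $\sigma^2$ and $\theta>0$, depending only on $\beta$, such that:
\begin{itemize}
\item For $\pi$-almost every initial configuration $z(0)$, the process $(n^{-1/2}X_{\lfloor nt\rfloor},\,0\le t\le1)$ converges in law to a Brownian motion of variance $\sigma^2$. In particular, the walk almost surely visits every site infinitely often.
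\item If $z(0)$ has law $\pi$, then $\mathbf E(X_n^2)=\sigma^2n+O(n^{1-\theta})$.
\item One has $1+1/(2v)\le\sigma^2\le4e^{2\kappa}-3$.
\end{itemize}
\end{theorem}

The guess of \cite{ETW2} is therefore right, and the limit is Gaussian. The stationary critical walk shows no trace of the nearby trapping: it spreads faster than simple random walk. We stress that the theorem concerns typical stationary profiles. The zero initial profile used in \cite{ETW} is not covered; see Section~\ref{s:remarks}.

The closest earlier result that we know of concerns the Brownian polymer, a continuous model with a Gaussian stationary environment. Under a condition analogous to $\alpha=1/3$, Tarr\`es, T\'oth and Valk\'o \cite{TTV} proved diffusive bounds on its variance and left the central limit theorem open. Central limit theorems for self-repelling models in dimensions $d\ge3$ were obtained in \cite{HTV} from a graded sector condition, which is not known in our setting. The one-dimensional limit theorems of \cite{T95,KP,KMMP} rest on Ray--Knight theorems, whose proofs use that the walker only feels the two adjacent edges.

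We use neither of these tools. As in the method of Kipnis and Varadhan \cite{KV}, we study the resolvent of the environment process. The new point is that the resolvent equation has a conserved flux, and that this flux is almost uncorrelated with the environment on either \emph{one} side of the walker (Lemma~\ref{l:flux}). This gives the diffusive upper bound at once. It also turns out to be enough for a Poincar\'e-type inequality (Lemma~\ref{l:poincare}), because the martingale method of Lu and Yau \cite{LY} reveals the environment from one side. Two other ideas are borrowed. Conditioning on a box and estimating the boundary terms comes from Varadhan's non-gradient method \cite{V}. The final iteration is Widman's hole filling \cite{W}. For reversible particle systems, related quantitative arguments are in \cite{GGM,FGW}.

\section{Probabilistic part of the proof}
\label{s:prob}

From now on $\alpha=1/3$. Put
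$$
g(i)=\frac{\nu(i-1)}{\nu(i)}=e^{\kappa(2i-1)},\qquad g_e=g(z_e),
$$
and let $\delta_e$ be the configuration equal to $1$ at $e$ and to $0$ elsewhere. By \eqref{defz}, $\Delta_n=\frac23(z_{X_n+1}(n)-z_{X_n}(n))$. A crossing of $e$ adds $1,-2,1$ to the second differences of $\ell$ at $e-1,e,e+1$. Hence \eqref{law} says that $(z(n),X_n)$ is the Markov chain that jumps from $(z,x)$ to
\begin{align*}
&(z-\delta_{x+1}+\delta_{x+2},\ x+1)&&\text{with probability } g_{x+1}/(g_x+g_{x+1}),\\
&(z-\delta_{x}+\delta_{x-1},\ x-1)&&\text{with probability } g_{x}/(g_x+g_{x+1}).
\end{align*}
One can think of $z_e$ as a signed number of particles. The walker takes a particle from the edge that it crosses, and drops it on the next edge. The rates $g$ are those of the exponential bricklayers' process \cite{B}.

The symbols $E$, $\scal\cdot\cdot$ and $\norm\cdot$ will refer to $L^2(\mu)$, and a subscript $\pi$ to $L^2(\pi)$. For a function $h$ of $z\in\Z^\Z$ we write
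$$
h_x=h\circ\tau_x,\quad\text{where }(\tau_xz)_e=z_{e+x},\qquad\text{and}\qquad S_eh(z)=h(z+\delta_e).
$$
Note that $E[S_eh]=E[g_eh]$. In particular $d\pi=\frac12(g_0+g_1)\,d\mu$.

Let $P$ be the transition operator of the chain $\omega_n=\tau_{X_n}z(n)$, and let $\varphi=(g_1-g_0)/(g_0+g_1)$ be the local drift. Then
\begin{equation}
\label{forms}
\begin{aligned}
2\scal\psi h_\pi&=\scal{S_1\psi}{S_1h}+\scal{S_0\psi}{S_0h},\\
2\scal\psi{Ph}_\pi&=\scal{S_1\psi}{(S_1h)_1}+\scal{S_0\psi}{(S_0h)_{-1}},\\
2\scal\psi\varphi_\pi&=E[S_1\psi]-E[S_0\psi].
\end{aligned}
\end{equation}
Taking $\psi=1$, we see that $\pi$ is stationary and that $\varphi$ is centred. If $Ph=h$, then taking $\psi=h$ shows that $S_1h$ is invariant under translations, hence constant. So $\pi$ is ergodic.

For $0<\lambda\le1$, let $f^\lambda=\sum_{k\ge1}(1+\lambda)^{-k}P^{k-1}\varphi$. Then $|f^\lambda|\le1/\lambda$ and
\begin{equation}
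\label{resolvent}
(1+\lambda)f^\lambda-Pf^\lambda=\varphi .
\end{equation}
The theorem rests on the following estimate, which we prove in Section~\ref{s:analytic}.

\begin{proposition}
\label{p:main}
(i) There are $C<\infty$ and $\theta\in(0,1/2)$ such that $\lambda\norm{f^\lambda}_\pi^2\le C\lambda^{2\theta}$ for all $\lambda\in(0,1]$.

\noindent
(ii) As $\lambda\to0$,
$$
\frac1{4v}-o(1)\le\scal\varphi{f^\lambda}_\pi\le2(e^{2\kappa}-1)+o(1).
$$
\end{proposition}

We combine it with a result of Maxwell and Woodroofe \cite{MW} and of Derriennic and Lin \cite{DL}. In the form below, it is contained in \cite[Theorem MW and Theorem 2]{RS}.

\medbreak\noindent
\emph{Let $(Y_n)$ be a stationary ergodic Markov chain with transition operator $\tilde P$. Let $\xi$ be a bounded centred function such that $\|\sum_{k<n}\tilde P^k\xi\|_2=O(n^{1/2-\theta})$ for some $\theta\in(0,1/2)$, and let $\Sigma_n=\sum_{k<n}\xi(Y_k)$. Then there is a martingale $\mathcal M_n$ with stationary increments, of finite variance $\sigma^2$, such that $\|\Sigma_n-\mathcal M_n\|_2=O(n^{1/2-\theta})$. Moreover, for almost every starting point, $(n^{-1/2}\Sigma_{\lfloor nt\rfloor},\,0\le t\le 1)$ converges in law to a Brownian motion of variance $\sigma^2$.}
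\medbreak

We apply this to $Y_n=(\omega_n,\xi_n)$, where $\xi_n=X_{n+1}-X_n$, with $\xi$ the second coordinate. Since $\omega_{n+1}$ is a function of $Y_n$, this chain inherits stationarity and ergodicity from $(\omega_n)$, and $\tilde P^k\xi(Y_0)=P^{k-1}\varphi(\omega_1)$ for $k\ge1$. By \eqref{resolvent} with $\lambda=1/n$,
$$
\Big\|\sum_{k<n}P^k\varphi\Big\|_\pi=\Big\|f^\lambda-P^nf^\lambda+\lambda\sum_{k<n}P^kf^\lambda\Big\|_\pi\le3\norm{f^\lambda}_\pi\le Cn^{1/2-\theta}.
$$
This proves the convergence to Brownian motion and the second item of Theorem~\ref{thm:main}.

The computation that gave \eqref{forms} also gives $\mathbf E[\xi_0h(\omega_1)]=\scal\varphi h_\pi$ for the stationary chain. Therefore
$$
\frac{\mathbf E(X_n^2)}n=1+2\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\scal\varphi{P^{k-1}\varphi}_\pi .
$$
Ces\`aro summability implies Abel summability, so $\sigma^2=1+2\lim_{\lambda\to0}\scal\varphi{f^\lambda}_\pi$. The third item now follows from Proposition~\ref{p:main}(ii). Finally, since $\sigma>0$, the convergence to Brownian motion forces $\sup_nX_n=+\infty$ and $\inf_nX_n=-\infty$ almost surely. Every site is thus visited infinitely often.

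\section{Proof of the main analytic statement}
\label{s:analytic}

We fix a small $\lambda$ and write $f=f^\lambda$. The letter $C$ denotes constants that depend only on $\beta$. In an identity between functions, $O(t)$ stands for a function whose $L^2(\mu)$ norm is at most $Ct$. Intervals are intervals of integers. For a set $I$ of edges, $E_I$ is the conditional expectation given $(z_e,e\in I)$, and $M_I=\sum_{e\in I}z_e$ when $I$ is finite.

Centred functions of disjoint sets of coordinates are orthogonal. We will use two consequences of this. If $h$ is centred and $I$ is an interval of $l$ edges, then
\begin{equation}
\label{bessel}
\sum_{x\in\Z}\norm{E_Ih_x}^2\le l\,\norm h^2 .
\end{equation}
If $h$ is centred and depends on $l$ consecutive coordinates, and $|\chi_x|\le1$, then
\begin{equation}
\label{average}
\Big\|\sum_{x=1}^n\chi_xh_x\Big\|\le\sqrt{nl}\,\norm h .
\end{equation}

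Define
$$
A_x=S_{x+1}f_x,\quad B_x=S_xf_x,\quad a_x=A_{x+1}-A_x,\quad b_x=B_{x-1}-B_x,\quad c_x=a_x+b_x .
$$
So $A_x$ and $B_x$ are the values of $f$ for a walker at $x$ that has an extra particle on its right, respectively on its left. Each of these families consists of the translates of a single function, and we often omit the index $0$. By \eqref{forms}, the equation \eqref{resolvent} translated to the site $x$ reads
\begin{equation}
\label{weak}
\scal{S_{x+1}\psi}{a_x+1-\lambda A_x}+\scal{S_x\psi}{b_x-1-\lambda B_x}=0 ,
\end{equation}
where $\psi$ may be any bounded function or any polynomial. We call
$$
J_e=A_e-B_{e-1}
$$
the \emph{flux} through the edge $e$. We also put $W_x=S_xA_x=S_{x+1}B_x$. Then
\begin{equation}
\label{telescope}
J_{x+1}-J_x=c_x\qquad\text{and}\qquad W_e-W_{e-1}=S_eJ_e .
\end{equation}
Taking $\psi=1$ in \eqref{weak} gives $E(A+B)=0$. Taking $\psi=f_x$, and using translation invariance, gives the energy identity
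\begin{equation}
\label{energy}
N^2:=\norm a^2+\norm b^2+2\lambda\big(\norm A^2+\norm B^2\big)=2EJ=4\scal\varphi f_\pi .
\end{equation}
Note also that $\norm A^2+\norm B^2=2\norm f_\pi^2$.

The first lemma collects the properties of the flux.

\begin{lemma}
\label{l:flux}
(i) Let $\cH$ be a sub-$\sigma$-field of the $\sigma$-field generated by $z_x+z_{x+1}$ and the $z_e$ with $e\ne x,x+1$. Then
$$
E[J_{x+1}-J_x\mid\cH]=\lambda E[A_x+B_x\mid\cH].
$$
(ii) If $I$ is an interval of $l$ edges and $e\notin I$, then $\norm{E_IJ_e-EJ}\le CN\sqrt l\,\lambda^{1/12}$.
\end{lemma}

\begin{proof}
(i) In \eqref{weak}, take a function $\psi$ that depends on $(z_x,z_{x+1})$ only through their sum. Then $S_x\psi=S_{x+1}\psi$, and this is an arbitrary function of the same kind.

(ii) By left-right symmetry we may assume that $I$ lies to the left of $e$. Write $E_{<y}$ for $E_{(-\infty,y)}$. We first show that
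\begin{equation}
\label{onesided}
\norm{E_{<0}J_0}\le CN\lambda^{-1/3}.
\end{equation}
Since $J_0=A_0-B_0-b_0$, it suffices to bound $\norm{E_{<y}(A_y-B_y)}$, which does not depend on $y$. We have $A_y(z)=B_y(z+\delta_{y+1}-\delta_y)$, so that
$$
E_{<y}(A_y-B_y)=E_{<y}[r_yB_y],\qquad r_y=\frac{g(z_{y+1})}{g(z_y+1)}-1 .
$$
The function $r_y$ is centred and square integrable. For $y\ge0$, replacing $B_y$ by $B_0$ on the right-hand side produces an error $O(yN)$. Moreover $\norm{E_{<y}[r_yB_0]}\le C\norm{(E_{<y+2}-E_{<y})B_0}$. By orthogonality, this is at most $C\norm B/\sqrt K$ for some $y\in\{0,2,\dots,2K-2\}$. As $\norm B\le N\lambda^{-1/2}$, the choice $K=\lceil\lambda^{-1/3}\rceil$ gives \eqref{onesided}.

Now let $K=\lceil\lambda^{-5/6}\rceil$. By \eqref{bessel} applied to $E_{<0}J_0-EJ$, there is $e'\in[e,e+K)$ with
$$
\norm{E_IJ_{e'}-EJ}\le CN\lambda^{-1/3}\sqrt{l/K}.
$$
By (i) and \eqref{bessel},
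$$
\norm{E_I(J_{e'}-J_e)}\le\lambda\sum_{x=e}^{e'-1}\norm{E_I(A_x+B_x)}\le\lambda\sqrt{Kl}\,\norm{A+B}\le CN\sqrt{\lambda Kl}.
$$
Both bounds are at most $CN\sqrt l\,\lambda^{1/12}$.
\end{proof}

\medbreak\noindent{\bf Proof of Proposition~\ref{p:main}(ii).}
By \eqref{telescope}, $E[g_0J_0]=E(W_0-W_{-1})=0$. Hence, using Lemma~\ref{l:flux}(ii) with $I=\{0\}$ and $e=1$,
\begin{equation}
\label{meanflux}
E[g_0c_0]=E[g_0J_1]=EJ+O(N\lambda^{1/12}).
\end{equation}
The function $c$ is centred, $\norm c\le\sqrt2N$, and $g_0$ has variance $e^{2\kappa}-1$. Together with \eqref{energy}, this gives
$$
N\le\sqrt{8(e^{2\kappa}-1)}+C\lambda^{1/12}.
$$
For the other direction, take $x=0$ and $\psi=z_1-z_0$ in \eqref{weak}. We get $\scal{z_0-z_1}{c}=2+o(1)$, so that $N^2\ge1/v-o(1)$. Since $N^2=4\scal\varphi f_\pi$, this proves (ii). \qed
\medbreak

From now on we use that $N\le C$. We record that for any interval $I$ of $l$ edges,
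\begin{equation}
\label{crude}
\norm{E_IA}+\norm{E_IB}\le Cl\lambda^{-1/3}.
\end{equation}
Indeed, $EA=N^2/4$, and by orthogonality there is $i\in[0,K)$ with $\norm{E_IA_{il}-EA}\le\norm A/\sqrt K$. Since $\norm{A_{il}-A_0}\le CKl$, it suffices to take $K=\lceil\lambda^{-1/3}\rceil$. The argument for $B$ is the same.

To prove part (i), we split the energy according to scales. Let $D_j=(-2^j,2^j]$. For a centred function $h$, put $h^{(0)}=E_{D_0}h$ and $h^{(j)}=(E_{D_j}-E_{D_{j-1}})h$ for $j\ge1$. Let
$$
s_j=\norm{a^{(j)}}+\norm{b^{(j)}},\qquad\eps_k=2^{-k/4}+\sum_{j=0}^k2^{(j-k)/4}s_j .
$$
Then $\sum_js_j^2\le C$, and $\eps_k^2$ measures the energy at scales close to $2^k$. We work with
\begin{equation}
\label{range}
L=2^k\in[\lambda^{-1/400},\lambda^{-1/100}],\qquad\Lambda=[1,L],\qquad\eps=\eps_k\ge L^{-1/4}.
\end{equation}
In this range the right-hand side of Lemma~\ref{l:flux}(i) is $O(\lambda^{1/2})=O(L^{-50})$, and the bound in Lemma~\ref{l:flux}(ii) is $O(L^{-7})$ for $l\le L$. For a site $u\in[0,L]$ we have $\Lambda\subset u+D_k$, so that $E_\Lambda a_u=E_\Lambda\sum_{j\le k}a^{(j)}_u$, and similarly for $c_u$. Hence \eqref{average} gives
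\begin{equation}
\label{move}
\norm{E_\Lambda(A_x-A_y)}\le CL\eps\qquad\text{for }x,y\in[0,L].
\end{equation}
This controls the dependence on the position of the walker. The next lemma controls the dependence on the environment.

\begin{lemma}
\label{l:poincare}
Under \eqref{range}, $\ \norm{E_\Lambda A-E[A\mid M_\Lambda]}\le CL^{3/2}\eps$.
\end{lemma}

We postpone its proof and first deduce the proposition.

\medbreak\noindent{\bf Proof of Proposition~\ref{p:main}(i).}
Let $I=[i,i']$ be an interval of $l\ge2$ edges, and write $E_I^\perp=1-E_I$. For a site $x\in[i,i')$, the operators $S_x$ and $S_{x+1}$ commute with $E_I$. Taking $\psi=E_If_x$ in \eqref{weak} and using \eqref{energy}, we find
$$
\norm{E_I^\perp a_x}^2+\norm{E_I^\perp b_x}^2+2\lambda\big(\norm{E_I^\perp A_x}^2+\norm{E_I^\perp B_x}^2\big)=\Phi_x-\Phi_{x+1},
$$
where
$$
\Phi_e=\norm{E_IA_e}^2-\norm{E_IB_{e-1}}^2=\scal{E_IJ_e}{2A_e-J_e}.
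$$
Let $T(l)=\Phi_i-\Phi_{i'}$ be the sum of these quantities over $x\in[i,i')$. We can translate the two boundary terms separately, so that for every edge $e$,
\begin{equation}
\label{boundary}
T(l)=\scal{E_{[e,e+l)}J_e-E_{(e-l,e]}J_e}{2A_e-J_e}.
\end{equation}
We will bound $T(2l)-T(l)$ from below and from above, for $l=L/8$.

\medbreak
\emph{Lower bound.} Every $h\in L^2(\mu)$ has an orthogonal (Hoeffding) decomposition $h=\sum_Fh^F$, indexed by finite sets of edges, such that $E_Ih=\sum_{F\subset I}h^F$. Put
$$
\mathcal E(F)=\norm{a^F}^2+\norm{b^F}^2+2\lambda\big(\norm{A^F}^2+\norm{B^F}^2\big),
$$
and let $d(F)$ be the number of edges in the smallest interval containing $F\cup\{0,1\}$. The number of $x\in[i,i')$ such that $x+F\not\subset I$ is $\min(l-1,d(F)-2)$. Thus
$$
T(l)=\sum_F\mathcal E(F)\min(l-1,d(F)-2).
$$
Take $l=L/8$. If $F\not\subset D_{k-2}=(-2l,2l]$, then $d(F)\ge2l+2$. Hence
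\begin{equation}
\label{lower}
T(2l)-T(l)\ge l\sum_{F\not\subset D_{k-2}}\mathcal E(F).
\end{equation}

\medbreak
\emph{Upper bound.} For $e\in(2l,6l]$, the functions
$$
q_e^+=(E_{[e,e+2l)}-E_{[e,e+l)})J_e,\qquad q_e^-=(E_{(e-2l,e]}-E_{(e-l,e]})J_e
$$
depend only on the coordinates in $\Lambda$. Let $Q$ be the average of $q_e^+-q_e^-$ over these $e$. We need three facts.

First, $\norm{q_e^\pm}\le C\eps$. Indeed, $J_e=J_{e-1}+c_{e-1}$, and the contribution of $J_{e-1}$ to $q_e^+$ is $O(L^{-7})$ by Lemma~\ref{l:flux}(ii). The contribution of $c_{e-1}$ is a translate of $(E_{[1,2l]}-E_{[1,l]})c$. It only involves sets $F$ with $F\subset D_{k-2}$ and $F\not\subset D_{k-3}$, so its norm is at most $s_{k-2}$. For $q_e^-$, use $J_e=J_{e+1}-c_e$.

Second, $\norm Q\le C\eps L^{-1/2}$. Indeed, $q_e^+$ depends only on the coordinates in $[e,\infty)$, and $E_{(e,\infty)}q_e^+=O(L^{-7})$ by Lemma~\ref{l:flux}(ii). The functions $q_e^+-E_{(e,\infty)}q_e^+$ are orthogonal. The same reasoning applies to $q_e^-$.

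Third, $\norm{E[Q\mid M_\Lambda]}\le CL\lambda^{1/2}$. Indeed, for $I=[i,i']\subset\Lambda$, Lemma~\ref{l:flux}(i) gives $E[J_i-J_{i'}\mid M_I]=O(L\lambda^{1/2})$. The conditional expectations of $E_IJ_i$ and $E_IJ_{i'}$ given $M_\Lambda$ therefore differ by $O(L\lambda^{1/2})$. By exchangeability, neither of them changes when $I$ is translated within $\Lambda$.

By \eqref{boundary}, $T(2l)-T(l)=\scal{q_e^+-q_e^-}{2A_e-J_e}$. We have $\scal{q_e^\pm}{J_e}=\norm{q_e^\pm}^2$, and by \eqref{move} we can replace $A_e$ by $A=A_0$ at a cost $CL\eps^2$. We average over $e$, and then use Lemma~\ref{l:poincare} and \eqref{crude}:
\begin{align}
T(2l)-T(l)&\le2\scal QA+CL\eps^2\nonumber\\
&\le C\eps L^{-1/2}\cdot L^{3/2}\eps+CL\lambda^{1/2}\cdot L\lambda^{-1/3}+CL\eps^2\le CL\eps^2.\label{upper}
\end{align}

\medbreak
\emph{Iteration.} Let $t_k=\lambda\norm f_\pi^2+\sum_{j>k}s_j^2$, so that $t_k\le C$. By \eqref{crude}, the sets $F\subset D_{k-2}$ contribute at most $CL^2\lambda^{1/3}\le C\eps^2$ to $\lambda(\norm A^2+\norm B^2)$. So \eqref{lower} and \eqref{upper} yield
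$$
t_k\le C\eps_k^2\le C2^{-k/2}+C\sum_{j\le k}2^{(j-k)/4}s_j^2 .
$$
This holds for all $k\in[k_0,2k_0]$, where $k_0=\lceil\frac1{400}\log_2(1/\lambda)\rceil$. For $0<\eta\le1/8$, let $\Theta=\sum_{k=k_0}^{2k_0}2^{\eta(k-k_0)}t_k$. We sum the last inequality, write $s_j^2=t_{j-1}-t_j$, and sum by parts:
$$
\Theta\le C+C\sum_{j=k_0}^{2k_0}2^{\eta(j-k_0)}(t_{j-1}-t_j)\le C+C(2^\eta-1)\Theta .
$$
The constants do not depend on $\eta$. For $\eta$ small enough we get $\Theta\le C$, and therefore
$$
\lambda\norm f_\pi^2\le t_{2k_0}\le C2^{-\eta k_0}\le C\lambda^{\eta/400}.
$$
This proves (i) for small $\lambda$. For the other values of $\lambda$, use $|f|\le1/\lambda$. \qed

\medbreak\noindent{\bf Proof of Lemma~\ref{l:poincare}.}
For $0\le y<L$, let
$$
\cG_y=\sigma(z_1,\dots,z_y,M_\Lambda),\qquad U_y=\norm{E_\Lambda A-E[A\mid\cG_y]}^2 .
$$
We have $U_{L-1}=0$, and we want $U_0\le CL^3\eps^2$. It is enough to prove that for $1\le y<L$ and $n=L-y$,
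\begin{equation}
\label{recursion}
U_{y-1}\le(1+Cn^{-5/4})U_y+CL^2\eps^2 .
\end{equation}
Fix such a $y$. Put $I=(y,L]$, $m=M_I$ and $\rho=m/n$, and write $\EE$ for $E[\,\cdot\mid\cG_y]$. Under $\EE$, the coordinates in $I$ have the law $\nu^{\otimes n}$ conditioned to have sum $m$. Let $\EE'$ be the same expectation with the sum $m-1$ in place of $m$. The values $z_1,\dots,z_y$ and the parameter $\rho$ are held fixed in $\EE'$.

\medbreak
\emph{Preliminaries.} Let $\nu_\rho$ be the exponential tilt of $\nu$ with mean $\rho$, let $v_\rho$ be its variance, and let $E^\rho$ be the expectation under $\nu_\rho^{\otimes I}$. Since $\nu_{\rho+1}$ is a translate of $\nu_\rho$, these laws form a compact family up to translation. So $v_\rho\ge1/C$, and the local limit theorem holds uniformly in $\rho$. It follows that for every function $h\ge0$ of the coordinates in $I$,
\begin{equation}
\label{ensembles}
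\EE h\le C\sqrt n\,E^\rho h ,
\end{equation}
and that the factor $\sqrt n$ can be omitted if $h$ depends on a single coordinate. For $x\in I$ put
$$
\hat g_x=\frac{\nu_\rho(z_x-1)}{\nu_\rho(z_x)},\qquad\gamma_x=\frac{g_x}{\EE g_x}=\frac{\hat g_x}{\EE\hat g_x}.
$$
Then $E^\rho\hat g_x=1$. Each positive or negative moment of $\hat g_x$ is bounded uniformly in $\rho$ and $n$, under $E^\rho$ and hence under $\EE$. In particular $1/C\le\EE\hat g_x\le C$ and $\EE\gamma_x^4\le C$. A change of variables gives
\begin{equation}
\label{add}
\EE'[S_xh]=\EE[\gamma_xh].
\end{equation}
We will repeatedly use the Cauchy--Schwarz inequality in the following form. If $\cH\supset\cG_y$, and $\psi$ is $\cH$-measurable with $\EE\psi^2\le K^2$, then $\norm{\EE[\psi h]}\le K\norm{E[h\mid\cH]}$.

The flux enters as follows. Let $x,x'\in I$, possibly equal, and let $\cH=\sigma(\cG_y,z_x,z_{x'})$. Write $J_x=J_{L+1}-\sum_{u=x}^Lc_u$. Lemma~\ref{l:flux}(ii) applies to $J_{L+1}$, and Lemma~\ref{l:flux}(i) applies to $c_u$ unless $u$ belongs to the set $V=\{x,x'-1,x',L\}\cap[x,L]$. Therefore
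\begin{equation}
\label{condflux}
E[J_x\mid\cH]=EJ-\sum_{u\in V}E[c_u\mid\cH]+O(L^{-7}).
\end{equation}
In particular, $\norm{E[J_x\mid\cH]}\le C$.

\medbreak
\emph{Revealing one coordinate.} Given $\cG_{y-1}$, the law $p$ of $z_y$ is proportional to $\nu(i)\,\nu^{*n}(M_{[y,L]}-i)$. Since $\nu^{*n}$ is log-concave, the ratio $p(i+1)/p(i)$ is multiplied by at most $e^{-2\kappa}$ when $i$ increases by one. So $p(j)\le Ce^{-2\kappa|j-i|}p(i)$ whenever $i$ lies between $j$ and a mode $i_0$ of $p$. For any function $h$ we have $(h(j)-h(i_0))^2\le C\sum_ie^{\kappa|j-i|}(h(i+1)-h(i))^2$, the sum being over such $i$. Consequently
$$
\mathrm{Var}_p(h)\le C\sum_ip(i)\big(h(i+1)-h(i)\big)^2 .
$$
We apply this to $h(z_y)=\EE A_y$, for which $h(z_y+1)=\EE'[S_yA_y]=\EE'W_y$. Using \eqref{move} to replace $A$ by $A_y$, we obtain
\begin{equation}
\label{increment}
U_{y-1}-U_y=\norm{E[A\mid\cG_y]-E[A\mid\cG_{y-1}]}^2\le C\norm{\EE'W_y-\EE A_y}^2+CL^2\eps^2 .
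\end{equation}
By \eqref{telescope} and \eqref{add}, for every $x\in I$,
$$
\EE'W_y=\EE[\gamma_xA_x]-\sum_{u=y+1}^x\EE[\gamma_uJ_u].
$$
We average this over $x\in I$. With $\chi_x=(L-x+1)/n\in[0,1]$, we get $\EE'W_y-\EE A_y=R_1-R_2+R_3$, where
\begin{gather*}
R_1=\frac1n\sum_{x\in I}\EE[\gamma_x(A_x-A_y)],\qquad R_2=\sum_{x\in I}\chi_x\EE[\gamma_xJ_x],\\
R_3=\frac1n\sum_{x\in I}\EE[(\gamma_x-1)A_y].
\end{gather*}
By \eqref{move}, $\norm{R_1}\le CL\eps$. In view of \eqref{increment}, the recursion \eqref{recursion} will follow from
\begin{equation}
\label{remains}
\norm{R_2}\le CL\eps\qquad\text{and}\qquad\norm{R_3}\le CL\eps+Cn^{-5/8}U_y^{1/2}.
\end{equation}

\medbreak
\emph{The term $R_2$.} Each summand is $O(1)$ by \eqref{condflux}, and $L\eps\ge L^{3/4}$. We may therefore assume that $n\ge L^{3/4}$. By \eqref{condflux} with $x'=x$, and by \eqref{meanflux},
\begin{equation}
\label{twosums}
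-R_2=\sum_{x\in I}\chi_x\EE[\gamma_xc_L]+\sum_{x\in I}\chi_x\big(\EE[\gamma_xc_x]-E[g_xc_x]\big)+O(1).
\end{equation}
Neither sum changes if $c$ is replaced by $\sum_{j\le k}c^{(j)}$.

Consider the first sum. The variance of $\sum\chi_x\hat g_x$ under $\EE$ is at most $\EE(\sum\chi_x(\hat g_x-1))^2$, which is at most $Cn^{3/2}$ by \eqref{ensembles}. Hence this sum equals $(\sum\chi_x)\,\EE c_L+O(n^{3/4})$. Moreover,
$$
\norm{\EE c_L^{(j)}}\le Cs_j\sqrt{2^j/n}.
$$
This is trivial if $2^j>n$. Otherwise $E_\Lambda c_L^{(j)}$ is a centred function of the last $2^j$ coordinates of $I$. By exchangeability we can replace it, under $\EE$, by the average of $\lfloor n/2^j\rfloor$ translates with disjoint supports, and the bound follows. The first sum in \eqref{twosums} is thus $O(L\eps)$.

For the second sum, let $\mathcal T$ be the event that $|\EE g_L-1|\le n^{-1/4}$. Since $\EE g_L=\EE[n^{-1}\sum_Ig_x]$ and $g_0$ has moments of all orders, $\mu(\mathcal T^c)$ decays faster than any power of $n$. The sum is bounded pointwise by $Cn/\lambda$, and $1/\lambda\le L^{400}\le n^{600}$. So its restriction to $\mathcal T^c$ is $O(1)$.

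On $\mathcal T$, replacing $\gamma_x$ by $g_x$ changes the sum by $O(n^{3/4})$, and we have $\EE g_x^4\le C$. It remains to bound, for each $j\le k$,
$$
1_{\mathcal T}\sum_{x\in I}\chi_x\big(\EE[g_xc_x^{(j)}]-E[g_xc_x^{(j)}]\big).
$$
We split $g_x$ according to whether it exceeds $K=2^{(k-j)/4}$. By the fourth moment bound, $g_x1_{\{g_x>K\}}$ contributes $O(Ls_j/K)$. By \eqref{average}, $g_x1_{\{g_x\le K\}}$ contributes $O(Ks_j\sqrt{L2^j})$. Both are $O(L2^{(j-k)/4}s_j)$, and summing over $j$ gives the first half of \eqref{remains}.

\medbreak
\emph{The term $R_3$.} It vanishes if $n=1$, so let $n\ge2$. Up to the bounded factor $1/\EE\hat g_L$, the term $R_3$ is the covariance under $\EE$ of $A_y$ and $\bar g=n^{-1}\sum_I\hat g_x$. We are going to express $\bar g$ through displacements of single particles over short distances. Define
$$
w(i)=\frac1{\nu_\rho(i)}\sum_{j>i}(j-\rho)\nu_\rho(j)=\frac1{\nu_\rho(i)}\sum_{j\le i}(\rho-j)\nu_\rho(j).
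$$
Then $0\le w(i)\le C(1+|i-\rho|)$, the mean of $w$ under $\nu_\rho$ is $v_\rho$, and $\hat g_xw(z_x-1)=w(z_x)+z_x-\rho$. For distinct $e,e'\in I$, it follows that
\begin{align}
\Gamma_{e,e'}&:=\hat g_{e'}w(z_{e'}-1)-\hat g_ew(z_{e'})\nonumber\\
&\phantom{:}=(z_{e'}-\rho)-v_\rho(\hat g_e-1)-(\hat g_e-1)(w(z_{e'})-v_\rho).\label{gamma}
\end{align}
By \eqref{add},
$$
\EE[\Gamma_{e,e'}h]=\EE\hat g_L\cdot\EE'\big[w(z_{e'})(S_{e'}h-S_eh)\big].
$$
In particular $\EE\Gamma_{e,e'}=0$. For $h=A_y$ we write
$$
S_{e'}A_y-S_eA_y=(W_{e'}-W_e)-S_{e'}(A_{e'}-A_y)+S_e(A_e-A_y).
$$
Here $W_{e'}-W_e$ is a sum of $|e-e'|$ terms $\pm S_xJ_x$ with $x\in I$. For $x\in I$ we have $\EE'[w(z_{e'})S_xh]=\EE[\psi h]$, where $\psi=\gamma_xw(z_{e'}-1_{\{x=e'\}})$. This function is measurable with respect to $\sigma(\cG_y,z_x,z_{e'})$ and satisfies $\EE\psi^2\le C$. So \eqref{condflux} and \eqref{move} give
\begin{equation}
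\label{pair}
\norm{\EE[\Gamma_{e,e'}A_y]}\le C|e-e'|+CL\eps .
\end{equation}

Let $r=\lfloor n^{3/4}\rfloor\in[1,n-1]$. We average over the $nr$ pairs $(e,e')\in I^2$ for which $e'-e$ is congruent modulo $n$ to one of $1,\dots,r$. The average of $z_{e'}-\rho$ is zero, so \eqref{gamma} becomes
$$
v_\rho(\bar g-1)=-\bar\Gamma-\Xi,
$$
where $\bar\Gamma$ is the average of the $\Gamma_{e,e'}$, and $\Xi$ is the average of the products $(\hat g_e-1)(w(z_{e'})-v_\rho)$. The average of $|e-e'|$ is at most $2r\le2L\eps$. By \eqref{pair}, the covariance of $\bar\Gamma$ and $A_y$ is therefore $O(L\eps)$.

Under $E^\rho$, products that correspond to different unordered pairs are orthogonal. So \eqref{ensembles} gives $\EE\Xi^2\le C\sqrt n/(nr)\le Cn^{-5/4}$. The covariance of $\Xi$ and $A_y$ thus has norm at most
$$
Cn^{-5/8}\norm{E_\Lambda A_y-\EE A_y}\le Cn^{-5/8}\big(U_y^{1/2}+L\eps\big),
$$
where we used \eqref{move} once more. This proves the second half of \eqref{remains}. Lemma~\ref{l:poincare} follows, and with it Theorem~\ref{thm:main}. \qed

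\section{Concluding remarks}
\label{s:remarks}

\begin{itemize}
\item The theorem shows where the argument for $n^{2/5}$ fails in the stationary regime. In $n$ steps the walk covers a distance of order $n^{1/2}$, so it adds on average a local time of order $n^{1/2}$ to each edge of its range. The initial profile varies by $n^{3/4}$ over this distance. The walker does not need to fill the valleys of the profile in order to cross them, because it only feels the gradient of the curvature.

\item The zero initial profile remains open. Our estimates are in $L^2(\mu)$, and a configuration that is flat on $R$ edges has probability exponentially small in $R$. We expect the scale to be $n^{1/2}$ in that case too. However, the walker then meets an atypical environment whenever it extends its range, and the limit could be a Brownian motion perturbed at its extrema.

\item We have no formula for $\sigma^2$. The bounds in Theorem~\ref{thm:main} show that it tends to $1$ as $\beta\to0$, and that it grows exponentially as $\beta\to\infty$, since $v\sim2e^{-\kappa}$. The exponent $\theta$ given by the proof is very small and is unlikely to be optimal.

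\item The proof uses that the stationary law is built from a product measure, and that the walker acts by moving one particle. It would be interesting to treat the higher odd derivatives discussed in \cite{ETW2}, which have more conserved quantities, and the diffusive Brownian polymers of \cite{TTV}, whose environment is correlated.
\end{itemize}

\end{document}
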